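# A short proof that chemotactic blow-up occurs only where the logistic damping vanishes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuest, Lankeit and Mizukami proved that solutions of the planar, fully parabolic Keller–Segel system with source $\kappa(x)u-\mu(x)u^2$ can blow up only at zeros of $\mu$. We give a short proof of their theorem in full generality, boundary points included. Duhamel's formula bounds both $u$ and $\nabla v$ in terms of a single weighted potential of $u$, and the Cauchy–Schwarz inequality closes the estimate. The only estimate we quote is the classical Gaussian bound for the Neumann heat kernel and its gradient.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain, and consider

$$
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v)+\kappa(x)u-\mu(x)u^2 &\text{in }\Omega\times(0,T_{\max}),\\
v_t=\Delta v-v+u &\text{in }\Omega\times(0,T_{\max}),\\
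\partial_\nu u=\partial_\nu v=0 &\text{on }\partial\Omega\times(0,T_{\max}),\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0 &\text{in }\Omega.
\end{cases}\tag{1}
$$

**Theorem 1** (Fuest–Lankeit–Mizukami [5, Theorem 1.1]). *Let $\kappa,\mu\in C^0(\overline\Omega)$ with $\mu\ge0$, let $0\le u_0\in C^0(\overline\Omega)$ and $0\le v_0\in W^{1,\infty}(\Omega)$, and let $T_{\max}\in(0,\infty]$. Suppose that*

$$u,v\in C^0(\overline\Omega\times[0,T_{\max}))\cap C^{2,1}(\overline\Omega\times(0,T_{\max}))$$

*form a nonnegative classical solution of (1).*

*(i) If $x_0\in\overline\Omega$, $\mu(x_0)>0$, and $T\in(0,T_{\max}]$ is finite, then $u$ is bounded on $V\times(0,T)$ for some open neighbourhood $V$ of $x_0$ in $\overline\Omega$.*

*(ii) If $T_{\max}<\infty$, then $\mu$ vanishes on the blow-up set*

$$\mathcal B=\{x\in\overline\Omega:\ u(x_j,t_j)\to\infty\text{ for some sequence }(x_j,t_j)\to(x,T_{\max})\}.$$

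### Previous results

For constant $\mu>0$, global boundedness is due to Osaki, Tsujikawa, Yagi and Mimura [12]. For the parabolic–elliptic version of (1), Fuest [4] showed that blow-up can occur when $\mu$ has a zero. Black, Fuest, Lankeit and Mizukami [1] proved the analogue of Theorem 1 for that version.

The only proof of Theorem 1 that I know of is the one in [5]. It takes twelve lemmas and four nested cutoff functions. Starting from the mass estimate, it proves in turn:

1. global Lebesgue bounds for $v$ and $\nabla v$;
2. a local space-time bound for $\Delta v$, by maximal Sobolev regularity;
3. a local space-time bound for $\nabla v$, by elliptic regularity and the Gagliardo–Nirenberg inequality;
4. a local $L^p$ bound for $u$ with $p$ close to $1$, by an energy estimate and maximal regularity, whose constant is controlled as a function of $p$ by complex interpolation;
5. a local $L^q$ bound for $\nabla v$ with $q>2$;
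6. the local $L^\infty$ bound for $u$, by a localized Duhamel argument.

For $\kappa=\mu=0$, local criteria that exclude blow-up were obtained by Nagai, Senba and Suzuki [10], by Mizoguchi and Souplet [8], and recently by Heihoff and Winkler [7]. The criterion in [8] concerns $(T-t)u$. Those in [7, 10] concern local integrals of $u\ln u$ and rest on localized energy functionals.

### What is new

The contribution of this note is the proof. We show that a localized Duhamel argument closes directly from the mass estimate, so that stages 1–5 are unnecessary. The proof uses one cutoff function, which we construct. It needs no maximal or elliptic regularity, no Sobolev inequality, no energy functional and no bootstrap.

The damping is needed only to make $u$ locally square integrable. Accordingly, we prove the following statement, which does not assume that $\mu$ is positive anywhere.

**Theorem 2.** *Let $(u,v)$ be as in Theorem 1, let $T\in(0,T_{\max}]$ be finite, and let $U\subset\overline\Omega$ be relatively open. If $u\in L^2(U\times(0,T))$, then every $x_0\in U$ has an open neighbourhood $V$ in $\overline\Omega$ such that $u$ is bounded on $V\times(0,T)$.*

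The proof compares a weighted supremum $M$ of $u$ with the supremum $P$ of a weighted parabolic Riesz potential of $u$. The equations give $\sqrt M\le C(1+P)$. Square integrability gives $P\le\delta\sqrt M+C_\delta$ for every $\delta>0$. Together these bound $M$.

The individual devices are classical. Lemma 3 below uses Hedberg's splitting of a Riesz potential [6]. Making a critical norm small by removing a bounded part is familiar from Brezis and Kato [2]. O'Leary [11] used parabolic Riesz potentials for local regularity of the Navier–Stokes equations. Duhamel's formula with powers of a Neumann cutoff appears in [1, 5, 8].

## 2. The heat kernel and a potential estimate

Let $G(x,y,\sigma)$ be the Neumann heat kernel of $\Omega$. It is smooth on $\overline\Omega\times\overline\Omega\times(0,\infty)$, nonnegative, and symmetric in $x$ and $y$. It satisfies $\int_\Omega G\,dy=1$. For $g\in C^0(\overline\Omega)$, the function $e^{\sigma\Delta}g=\int_\Omega G(\cdot,y,\sigma)g(y)\,dy$ tends to $g$ uniformly as $\sigma\to0$.

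For each finite $T$ there are $C,c>0$ such that

$$
G(x,y,\sigma)+\sqrt\sigma\,|\nabla_xG(x,y,\sigma)|\le \frac C\sigma\,e^{-c|x-y|^2/\sigma}
\qquad(x,y\in\overline\Omega,\ 0<\sigma\le T).\tag{2}
$$

See [9, Theorem 2.2], or [3] for $G$ and [13] for its gradient. Convexity of $\Omega$ is not required. These are the linear bounds underlying the usual $L^p$–$L^q$ estimates for the Neumann heat semigroup, which [5] also uses.

For points $(x,t)$ and $(y,s)$ with $s<t$, we write

$$d=\max\{|x-y|,\sqrt{t-s}\,\}$$

for their parabolic distance. By (2) and symmetry, $G=G(x,y,t-s)$ satisfies, for $0<t-s\le T$,

$$
G\le Cd^{-2},\qquad |\nabla_xG|+|\nabla_yG|\le Cd^{-3},\qquad \int_\Omega|\nabla_xG|\,|x-y|\,dy\le C.\tag{3}
$$

Fix $(x,t)$. The cylinder $\{d<r\}\subset\mathbb R^2\times(-\infty,t)$ has volume $\pi r^4$. Hence, for $\rho>0$,

$$
\iint_{\{d<\rho\}}d^{-3}\,dy\,ds=4\pi\rho,\qquad
\iint_{\{d\ge\rho\}}d^{-6}\,dy\,ds=\frac{2\pi}{\rho^2}.\tag{4}
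$$

**Lemma 3.** *Every bounded measurable function $f\ge0$ on $\Omega\times(0,t)$ satisfies*

$$\int_0^t\!\!\int_\Omega d^{-3}f\,dy\,ds\le16\,\|f\|_{L^\infty}^{1/2}\,\|f\|_{L^2}^{1/2},$$

*where both norms are taken over $\Omega\times(0,t)$.*

*Proof.* We may assume $\|f\|_{L^2}>0$. Split the integral at $d=\rho$. By (4) and the Cauchy–Schwarz inequality, it is at most

$$4\pi\rho\,\|f\|_{L^\infty}+\sqrt{2\pi}\,\rho^{-1}\|f\|_{L^2}.$$

Take $\rho^2=\|f\|_{L^2}/\|f\|_{L^\infty}$ and note that $4\pi+\sqrt{2\pi}<16$. ∎

## 3. Proofs of the theorems

Put $k=\|\kappa\|_{L^\infty(\Omega)}$. Integrating the first equation over $\Omega$ gives

$$\frac{\mathrm d}{\mathrm dt}\Big(e^{-kt}\int_\Omega u\Big)\le-e^{-kt}\int_\Omega\mu u^2.$$

This yields the standard mass estimate

$$
\int_\Omega u(\cdot,t)+\int_0^t\!\!\int_\Omega\mu u^2\le e^{kT}\int_\Omega u_0\qquad(0<t<T).\tag{5}
$$

### Theorem 2 implies Theorem 1

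If $\mu(x_0)>0$, let $U=\{x\in\overline\Omega:\mu(x)>\mu(x_0)/2\}$. Then $u\in L^2(U\times(0,T))$ by (5), and Theorem 2 gives (i). Part (ii) follows from (i) with $T=T_{\max}$. ∎

### Proof of Theorem 2

Since $u$ is bounded on $\overline\Omega\times[0,T/2]$, we may move the time origin to $T/2$ and assume that $u,v\in C^{2,1}(\overline\Omega\times[0,T))$. By (5), the number $A=\int_0^T\!\int_\Omega u$ is finite. By the hypothesis and dominated convergence,

$$
\varepsilon(\lambda):=\|(u-\lambda)_+\|_{L^2(U\times(0,T))}\to0\qquad\text{as }\lambda\to\infty.\tag{6}
$$

**The cutoff.** Take $g\in C^0(\overline\Omega)$ with $g(x_0)=1$ and $g=0$ outside $U$. Choose $\sigma>0$ with $\|e^{\sigma\Delta}g-g\|_{L^\infty}<\frac12$, and let $\varphi$ be a sufficiently small positive multiple of $(e^{\sigma\Delta}g-\frac12)_+^3$. Then $\varphi\in C^2(\overline\Omega)$, $\varphi(x_0)>0$, and

$$
0\le\varphi\le1,\qquad \varphi=0\text{ outside }U,\qquad \partial_\nu\varphi=0\text{ on }\partial\Omega,\qquad|\varphi(x)-\varphi(y)|\le|x-y|.\tag{7}
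$$

For the last property we used that $C^1(\overline\Omega)$ functions on a smooth bounded domain are Lipschitz.

**The two quantities.** Fix $S\in(0,T)$. With the weight $w=(1+\varphi(x)/d)^3$, define

$$
M=\max_{\overline\Omega\times[0,S]}\varphi^6u,\qquad
P=\sup_{(x,t)\in\overline\Omega\times(0,S]}\ \int_0^t\!\!\int_\Omega w\,u(y,s)\,dy\,ds .
$$

It suffices to bound $M$ independently of $S$, for then we can take $V=\{\varphi>\varphi(x_0)/2\}$. Below, $(x,t)$ is an arbitrary point of $\overline\Omega\times(0,S]$. The constants $C$ and $C_1$ do not depend on $x$, $t$, $S$ or $\lambda$.

**Step 1: the potential.** We claim that for every $\lambda>0$,

$$
P\le27A+8\pi\lambda+512\sqrt{\varepsilon(\lambda)M}.\tag{8}
$$

In particular, $P$ is finite.

Let $E=\{(y,s)\in\Omega\times(0,t):d<\varphi(x)/2\}$. Outside $E$ we have $w\le27$, so that region contributes at most $27A$ to the integral defining $P$. If $\varphi(x)=0$, then $E$ is empty, so assume $\varphi(x)>0$.

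On $E$, (7) gives $\varphi(y)>\varphi(x)/2$. Thus on $E$ we have

$$y\in U,\qquad u(y,s)\le64M\varphi(x)^{-6},\qquad d<\tfrac12,\qquad w\le\Big(\frac{3\varphi(x)}{2d}\Big)^3\le\frac{4\varphi(x)^3}{d^3}.$$

The function $f=(u-\lambda)_+\mathbf 1_E$ therefore satisfies $\|f\|_{L^\infty}\le64M\varphi(x)^{-6}$ and $\|f\|_{L^2}\le\varepsilon(\lambda)$. Since $u\le\lambda+f$ on $E$, (4) and Lemma 3 give

$$
\iint_E w\,u\le4\varphi(x)^3\Big(2\pi\lambda+16\cdot8\,\varphi(x)^{-3}\sqrt{\varepsilon(\lambda)M}\Big)\le8\pi\lambda+512\sqrt{\varepsilon(\lambda)M}.
$$

This proves (8).

**Step 2: the equation for $v$.** Differentiate Duhamel's formula and use $\int_\Omega\nabla_xG\,dy=0$ to obtain

$$
\begin{aligned}
\nabla v(x,t)={}&e^{-t}\int_\Omega\nabla_xG(x,y,t)\,\big(v(y,0)-v(x,0)\big)\,dy\\
&+\int_0^t\!\!\int_\Omega e^{s-t}\,\nabla_xG(x,y,t-s)\,u(y,s)\,dy\,ds.
\end{aligned}
$$

Differentiation under the integral is justified by (2), because $u$ is bounded on $\overline\Omega\times[0,S]$. Since $v(\cdot,0)$ is Lipschitz, (3) gives

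$$|\nabla v(x,t)|\le C+C\int_0^t\!\!\int_\Omega d^{-3}u\,dy\,ds.$$

Multiplying by $\varphi(x)^3$ and using $\varphi(x)^3d^{-3}\le w$, we get

$$
\varphi^3|\nabla v|\le C(1+P)\qquad\text{on }\overline\Omega\times(0,S].\tag{9}
$$

**Step 3: the equation for $u$.** For $0\le s<t$, we test the first equation with

$$\Gamma(y,s)=\varphi(y)^6\,G(x,y,t-s).$$

In this step all spatial derivatives are taken in $y$. We have $\Gamma\ge0$ and $\mu\ge0$, and the normal derivatives of $\Gamma$, $u$ and $v$ vanish on $\partial\Omega$. Integration by parts therefore gives

$$
\frac{\mathrm d}{\mathrm ds}\int_\Omega\Gamma u\,dy\le\int_\Omega\big(\Gamma_s+\Delta\Gamma+k\Gamma+\nabla\Gamma\cdot\nabla v\big)\,u\,dy.\tag{10}
$$

Since $G$ solves the heat equation,

$$\Gamma_s+\Delta\Gamma=2\nabla(\varphi^6)\cdot\nabla G+G\,\Delta(\varphi^6).$$

Moreover, $|\nabla(\varphi^6)|\le C\varphi^5$ and $|\Delta(\varphi^6)|\le C\varphi^4$. By (7), we have $\varphi(y)/d\le1+\varphi(x)/d$, so both $(\varphi(y)/d)^2$ and $(\varphi(y)/d)^3$ are at most $w$. Hence (3) and $\varphi\le1$ give

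$$
\begin{aligned}
|\Gamma_s+\Delta\Gamma|+k\Gamma&\le C\big(\varphi(y)^5d^{-3}+\varphi(y)^4d^{-2}\big)\le Cw,\\
|\nabla\Gamma|&\le C\big(\varphi(y)^6d^{-3}+\varphi(y)^5d^{-2}\big)\le C\varphi(y)^3\,w.
\end{aligned}
$$

By (9), the right-hand side of (10) is thus at most $C(1+P)\int_\Omega w\,u\,dy$.

Now integrate (10) over $0<s<t$. The integral $\int_\Omega\Gamma u\,dy$ is at most $\|u(\cdot,0)\|_{L^\infty}$ at $s=0$, and it tends to $\varphi(x)^6u(x,t)$ as $s\nearrow t$. Therefore

$$\varphi(x)^6u(x,t)\le\|u(\cdot,0)\|_{L^\infty}+C(1+P)P.$$

Taking the supremum over $(x,t)$ yields

$$
\sqrt M\le C_1(1+P).\tag{11}
$$

**Step 4: absorption.** By (6), we can fix $\lambda$, independently of $S$, so that $512\,C_1\sqrt{\varepsilon(\lambda)}\le\frac12$. Inserting (8) into (11) gives

$$\sqrt M\le C_1(1+27A+8\pi\lambda)+\tfrac12\sqrt M.$$

Since $M$ is finite, it follows that $M\le4C_1^2(1+27A+8\pi\lambda)^2$. This bound does not depend on $S$, which proves Theorem 2. ∎

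## 4. The role of the dimension

Theorem 2 holds in smooth bounded domains of $\mathbb R^n$ if $L^2$ is replaced by the scale-critical space $L^{(n+2)/2}$. To see this, put $m=n+1$ and make the following changes.

- The Gaussian bound (2) holds with $\sigma^{-n/2}$ in place of $\sigma^{-1}$. It gives $G\le Cd^{1-m}$ and $|\nabla G|\le Cd^{-m}$.
- In place of (4), the integral of $d^{-m}$ over $\{d<\rho\}$ is $C\rho$, and its $L^{(n+2)/n}$ norm over $\{d\ge\rho\}$ is $C/\rho$. By Hölder's inequality, Lemma 3 becomes
$$\iint d^{-m}f\le C\|f\|_{L^\infty}^{1/2}\|f\|_{L^{(n+2)/2}}^{1/2}.$$
- In Section 3, take $w=(1+\varphi(x)/d)^m$, and replace $\varphi^3$ and $\varphi^6$ by $\varphi^m$ and $\varphi^{2m}$. With $a=\varphi(y)/d$, the two bounds in Step 3 become $C(a^m+a^{m-1})\le Cw$ and $C\varphi(y)^m(a^m+a^{m-1})\le C\varphi(y)^mw$.

The rest of the proof changes only in its numerical constants. The mass estimate (5) supplies the exponent $2$ in every dimension. The planar hypothesis in Theorem 1 therefore enters only through the equality $(n+2)/2=2$.

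## References

[1] T. Black, M. Fuest, J. Lankeit, M. Mizukami, *Possible points of blow-up in chemotaxis systems with spatially heterogeneous logistic source*, Nonlinear Anal. Real World Appl. 73 (2023); arXiv:2209.14184.

[2] H. Brezis, T. Kato, *Remarks on the Schrödinger operator with singular complex potentials*, J. Math. Pures Appl. 58 (1979), 137–151.

[3] M. Choulli, L. Kayser, E. M. Ouhabaz, *Observations on Gaussian upper bounds for Neumann heat kernels*, Bull. Aust. Math. Soc. 92 (2015), 429–439.

[4] M. Fuest, *Finite-time blow-up in a two-dimensional Keller–Segel system with an environmental dependent logistic source*, Nonlinear Anal. Real World Appl. 52 (2020); arXiv:1905.04513.

[5] M. Fuest, J. Lankeit, M. Mizukami, *Location of blow-up points in fully parabolic chemotaxis systems with spatially heterogeneous logistic source*, arXiv:2406.11746 (2024).

[6] L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972), 505–510.

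[7] F. Heihoff, M. Winkler, *Refined temporal asymptotics near blow-up points in the planar Keller–Segel system*, arXiv:2604.13300 (2026).

[8] N. Mizoguchi, Ph. Souplet, *Nondegeneracy of blow-up points for the parabolic Keller–Segel system*, Ann. Inst. H. Poincaré Anal. Non Linéaire 31 (2014), 851–875.

[9] X. Mora, *Semilinear parabolic problems define semiflows on $C^k$ spaces*, Trans. Amer. Math. Soc. 278 (1983), 21–55.

[10] T. Nagai, T. Senba, T. Suzuki, *Chemotactic collapse in a parabolic system of mathematical biology*, Hiroshima Math. J. 30 (2000), 463–497.

[11] M. O'Leary, *Conditions for the local boundedness of solutions of the Navier–Stokes system in three dimensions*, Comm. Partial Differential Equations 28 (2003), 617–636.

[12] K. Osaki, T. Tsujikawa, A. Yagi, M. Mimura, *Exponential attractor for a chemotaxis-growth system of equations*, Nonlinear Anal. 51 (2002), 119–144.

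[13] F.-Y. Wang, L. Yan, *Gradient estimate on the Neumann semigroup and applications*, arXiv:1009.1965 (2010).
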